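\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wl}[1]{\|#1\|_S}
\newcommand{\ds}{d^{\rm s}}
\newcommand{\td}{\widetilde d}
\newcommand{\av}{\operatorname{av}}
\newcommand{\hor}{\mathfrak v_1}
\newcommand{\ee}{\mathbf e}

\title[Sharp shape theorems on groups]{Necessary and sufficient conditions for the asymptotic shape of subadditive processes on groups of polynomial growth}
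\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subadditive cocycles, shape theorem, first-passage percolation, groups of polynomial growth, Lorentz spaces}
\subjclass[2020]{Primary: 60F15, 60K35; Secondary: 37A30, 20F65}

\begin{document}

\begin{abstract}
We characterize the stationary ergodic subadditive processes on a group of polynomial growth of degree $D$ whose rescaled costs converge, uniformly on word balls, to a Carnot--Carath\'eodory distance. They are the asymptotically inner processes that grow linearly as seen from the identity. No integrability is involved. The linear upper bound holds when the generator costs lie in the Lorentz space $L^{D,1}$. For first-passage percolation with $D\geq3$, Hausdorff convergence of the reached sets requires only $L^{D-1,1}$. Both spaces are optimal. For independent weights and $D\geq2$ we obtain the exact conditions of Cox, Durrett and Kesten on every such Cayley graph. Finally, innerness and the lower bound can be omitted precisely when the group is virtually abelian.
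\end{abstract}

\maketitle

\section{Introduction}

Suppose that an infection starts at one vertex of an infinite graph and takes a random time to travel between any two vertices. A shape theorem says that the infected region, suitably rescaled, approaches a deterministic set. On $\Z^d$, the assumptions needed for such a theorem are known exactly. For first-passage percolation (FPP) with independent weights, Cox and Durrett \cite{CD} and Kesten \cite{Kesten} showed that two conditions decide the matter: zero weights must be subcritical, and the least of the $2d$ weights at a vertex must have a finite $d$-th moment. For stationary ergodic processes, Boivin \cite{Boivin} and Bj\"orklund \cite{Bj} require only that the cost of one step belong to the Lorentz space $L^{d,1}$. This space cannot be enlarged \cite{BDD,BD}.

A group of polynomial growth is virtually nilpotent \cite{Gromov}, and its word metric rescales to a Carnot--Carath\'eodory distance on a graded Lie group \cite{Pansu,Br}. Benjamini and Tessera \cite{BT} proved a shape theorem on these groups for independent weights with an exponential moment, and suggested that this moment could be relaxed. Gorski \cite{Gorski} verified their lower-bound hypothesis whenever zero weights are subcritical. Cantrell and Furman \cite{CF} treated inner subadditive cocycles that are uniformly bi-Lipschitz to the word metric. In the remarks following their main results, they raise the possibility of weakening these bounds and point to $L^{d,1}$ as the limit imposed by the abelian case. Auffinger and Gorski \cite{AG} studied which limits occur for stationary FPP.

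The closest earlier result is due to Coletti and de Lima \cite[Theorems~1.1 and~1.2]{CL}. They assume a linear lower bound at large distances, an asymptotic form of innerness, and a common tail bound for the costs of all endpoints:
\begin{equation}\label{eq:tail}
 \p(c(x)\geq t)\leq\psi(t)\quad(t>\beta\wl x),\qquad
 \int_1^\infty t^{D-1}\psi(t)\,dt<\infty,
\end{equation}
where $\psi$ is nonincreasing and $D$ is the growth degree. We replace \eqref{eq:tail} by an almost-sure linear bound at the identity, and this turns their theorem into an equivalence. We then determine the moments that guarantee each of its conclusions, and show that neither of the other two hypotheses can be discarded.

\subsection*{Basic description and main results}

Throughout, $\Gamma$ is an infinite group of polynomial growth of degree $D$, with a finite symmetric generating set $S\not\ni e$. The word metric is $d_S(x,y)=\wl{yx^{-1}}$. Closed word balls are denoted by $B(x,r)$, and $B_r=B(e,r)$. The group acts ergodically on a probability space $(\Omega,\p)$, preserving $\p$. A \emph{subadditive cocycle} is a measurable map $c:\Gamma\times\Omega\to[0,\infty)$ with $c(e,\omega)=0$ and
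\[
 c(xy,\omega)\leq c(y,\omega)+c(x,y\cdot\omega).
\]
The cost from $u$ to $v$ is $d_\omega(u,v)=c(vu^{-1},u\cdot\omega)$. It satisfies the triangle inequality and $d_{z\cdot\omega}(u,v)=d_\omega(uz,vz)$, but need not be symmetric. Put
\[
 \ds_\omega(u,v)=\max\{d_\omega(u,v),d_\omega(v,u)\},\qquad
 A_\omega(t)=\{x:c(x,\omega)\leq t\}.
\]

Fix a normal torsion-free nilpotent subgroup $N$ of finite index. Let $(G_\infty,d_\infty,\ee)$ be the asymptotic cone of $(\Gamma,d_S,e)$ and $\hor$ its horizontal space. Let $\alpha:N\to\hor$ be the horizontal projection and $Q_n:\Gamma\to G_\infty$ the rescaling maps; see Section~\ref{sec:cone}. A \emph{seminorm} is a nonnegative, subadditive, positively homogeneous function $\phi$ on $\hor$. It is a \emph{norm} if it vanishes only at zero. Symmetry is not required. We write $d_\phi$ for the associated Carnot--Carath\'eodory distance and $\Phi(g)=d_\phi(\ee,g)$.

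The action of $N$ has finitely many ergodic components. We distinguish two forms of the shape theorem:
\begin{gather}
 \sup_{u,v\in B_{Rn}}\Bigl|\frac{d_\omega(u,v)}n-d_\phi(Q_nu,Q_nv)\Bigr|\longrightarrow0
 \quad\text{for every }R>0,\tag{S}\label{S}\\
 d_H\bigl(Q_n(A_\omega(n)),\{\Phi\leq1\}\bigr)\longrightarrow0.\tag{H}\label{H}
\end{gather}
Here $d_H$ is the Hausdorff distance for $d_\infty$. We say that \eqref{S}, or \eqref{H}, \emph{holds} if on each component it is satisfied almost surely for some deterministic norm $\phi$.

Our conditions concern only the costs seen from the identity. The first two are
\begin{gather}
 \limsup_{\wl x\to\infty}\frac{\ds_\omega(e,x)}{\wl x}<\infty\quad\text{a.s.},\tag{U}\label{U}\\
 \liminf_{\wl x\to\infty}\frac{c(x,\omega)}{\wl x}>0\quad\text{a.s.}\tag{L}\label{L}
\end{gather}
The third is \emph{asymptotic innerness}: almost surely, for all $R,\eps>0$ and all large $n$, each $x\in B_{Rn}$ is the endpoint of a chain $e=v_0,\ldots,v_k=x$ with
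\begin{equation}\tag{I}\label{I}
 \max_jd_S(v_{j-1},v_j)\leq\eps n,\qquad
 \sum_jd_\omega(v_{j-1},v_j)\leq c(x,\omega)+\eps n.
\end{equation}
Conditions \eqref{L} and \eqref{I} are conditions (ii) and (iii) of \cite{CL}.

\begin{theorem}[Characterization of the shape theorem]\label{thm:main}
A subadditive cocycle satisfies \eqref{S} if and only if it satisfies \eqref{U}, \eqref{L} and \eqref{I}. In that case \eqref{H} holds with the same norm, and almost surely
\[
 \phi(\alpha(y))=\lim_{m\to\infty}\frac{c(y^m)}m\quad(y\in N),\qquad
 (\Gamma,\tfrac1nd_\omega,e)\xrightarrow{\rm GH}(G_\infty,d_\phi,\ee).
\]
The limits on different components are isometric as pointed spaces. If $\Gamma$ is virtually abelian, then \eqref{U} alone is equivalent to \eqref{S} with a seminorm in place of a norm.
\end{theorem}

For asymmetric costs, pointed Gromov--Hausdorff convergence is understood as in \cite{CL}: balls and density refer to the symmetrized distances, and distortion to the directed ones.

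A nonnegative random variable $\xi$ belongs to $L^{p,1}$ if $\int_0^\infty\p(\xi>t)^{1/p}\,dt<\infty$. Thus $L^{p+\eps}\subset L^{p,1}\subset L^p$.

\begin{theorem}[Moment conditions]\label{thm:moment}
Condition \eqref{U} holds if $c(s)\in L^{D,1}$ for every $s\in S$. It also holds under \eqref{eq:tail}.
\end{theorem}

Theorem~\ref{thm:main} therefore contains the shape theorems of \cite{CL}, and strictly so (Remark~\ref{rem:compare}). Together with Theorem~\ref{thm:moment}, it gives the theorem of Cantrell and Furman under the integrability of Boivin and Bj\"orklund.

For FPP, condition \eqref{I} is automatic. Moreover, the reached sets converge under one moment fewer than the passage times need. To our knowledge this is new even on $\Z^d$.

\begin{theorem}[Shape of the reached set]\label{thm:reached}
Consider stationary ergodic FPP with $D\geq3$ and $c(s)\in L^{D-1,1}$ for every $s\in S$. Then \eqref{H} holds if and only if \eqref{L} does. In that case, on each component,
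\begin{gather}
 \liminf_{n\to\infty}\ \min_{u,v\in B_{Rn}}\Bigl(\frac{d_\omega(u,v)}n-d_\phi(Q_nu,Q_nv)\Bigr)\geq0
 \quad\text{a.s., for every }R>0,\label{eq:lower}\\
 \frac{c(x)-\Phi(Q_1x)}{\wl x}\longrightarrow0\quad\text{in probability as }\wl x\to\infty.\label{eq:prob}
\end{gather}
\end{theorem}

For independent weights, both forms of the shape theorem are decided by the weight distribution. Let $p_c$ be the bond percolation threshold of the Cayley graph.

\begin{theorem}[Independent weights]\label{thm:iid}
Let $D\geq2$, and give the unoriented edges i.i.d.\ weights $\tau$ with values in $[0,\infty)$. Let $Y$ be the minimum of $|S|$ independent copies of $\tau$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \eqref{H} holds if and only if $\p(\tau=0)<p_c$.
\item \eqref{S} holds if and only if $\p(\tau=0)<p_c$ and $\E Y^D<\infty$.
\end{enumerate}
\end{theorem}

The last theorem shows that these hypotheses are optimal on each Cayley graph.

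\begin{theorem}[Optimality]\label{thm:sharp}
Let $\xi$ be a finite nonnegative random variable. There are stationary mixing FPP models, with weights $\tau$ on unoriented edges, having the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi\notin L^{D,1}$, one can have $\tau\geq1$ and $\p(\tau>t)\leq\p(\xi>t)$ for $t\geq2$, while \eqref{U} fails.
\item If $D\geq3$ and $\xi\notin L^{D-1,1}$, one can have the same bounds on $\tau$, while \eqref{H} fails.
\item If $\Gamma$ is not virtually abelian, one can have $0<\tau\leq1$ and $\inf_{x\ne e}\E c(x)/\wl x>0$, while no deterministic function $F$ satisfies $(c(x)-F(x))/\wl x\to0$ in probability.
\end{enumerate}
\end{theorem}

The cocycle in (c) satisfies \eqref{U} and \eqref{I}. The cocycle $c(x)+\wl x$ satisfies \eqref{U} and \eqref{L}, and it has no deterministic approximation either. Thus, unless $\Gamma$ is virtually abelian, omitting either \eqref{L} or \eqref{I} can destroy every deterministic limit, whether or not it is of Carnot--Carath\'eodory type. A lower bound in expectation is no substitute for \eqref{L}.

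\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the ergodic and geometric tools. Section~\ref{sec:shape} studies subsequential scaling limits and proves Theorems~\ref{thm:main}--\ref{thm:reached}. Section~\ref{sec:iid} treats independent weights, and Section~\ref{sec:examples} contains the constructions for Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a finite deterministic constant that may change from line to line. We often omit $\omega$ from the notation.

\subsection{Rescaled distance and asymptotic cone}\label{sec:cone}

The cone $G_\infty$ is the graded group associated with the Mal'cev completion of $N$. It carries dilations $\delta_t$, and $\hor=N^{\rm ab}\otimes\mathbb R$ contains $\alpha(N)$ as a lattice. On $N$, the map $Q_1$ is given by exponential coordinates and a linear identification of the Lie algebra with its graded algebra. It is extended to $\Gamma$ by $Q_1(zu)=Q_1(u)$, where $u\in N$ and $z$ lies in a fixed transversal containing $e$. Finally, $Q_n=\delta_{1/n}\circ Q_1$.

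Write $u_n\rightsquigarrow g$ if $\wl{u_n}=O(n)$ and $Q_nu_n\to g$. We use this notation along subsequences as well. The following facts are standard \cite{Pansu,Pansu89,Br}; see \cite[Section~2]{CF} and \cite{CL} for these conventions.
\begin{enumerate}[label=(C\arabic*)]
\item The metric $d_\infty$ is proper, right-invariant and homogeneous. Uniformly over $u,v\in B_{Rn}$, we have $d_S(u,v)/n-d_\infty(Q_nu,Q_nv)\to0$. For every $g$ there are $u_n\in N$ with $u_n\rightsquigarrow g$.
\item If $u_n,v_n\in N$, $u_n\rightsquigarrow g$ and $v_n\rightsquigarrow g'$, then $v_nu_n^{\pm1}\rightsquigarrow g'g^{\pm1}$. For $y\in N$ and $t\geq0$, we have $y^{\lfloor tn\rfloor}\rightsquigarrow\exp(t\alpha(y))$.
\item A $d_\infty$-Lipschitz curve $\zeta$ has a bounded right-trivialized velocity $\dot\zeta(t)\in\hor$. For almost every $t$,
\[
 d_\infty\bigl(\zeta(t+s),\exp(s\dot\zeta(t))\zeta(t)\bigr)=o(s)\qquad(s\downarrow0).
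\]
\end{enumerate}
For a seminorm $\phi$, the distance $d_\phi(g,g')$ is the infimum of $\int\phi(\dot\zeta)\,dt$ over Lipschitz curves from $g$ to $g'$. It is right-invariant, homogeneous and at most $Cd_\infty$. If $\phi$ is a norm, it is also at least $C^{-1}d_\infty$.

\subsection{Volume growth and ergodic averages}

The ratio $|B_r|/r^D$ has a positive finite limit \cite{Pansu,Br}. In particular, every subset of $B_{Rn}$ is covered by at most $C(R,\delta)$ balls of radius $\delta n$ centered in that subset. For $f:\Omega\to[0,\infty)$, write $f(x)=f(x\cdot\omega)$ and
\[
 \av_rf(u)=\frac1{|B_r|}\sum_{x\in B(u,r)}f(x),\qquad Mf(\omega)=\sup_{r\geq0}\av_rf(e).
\]
We use two results of Lindenstrauss \cite{Lind}. First, averages of an integrable function converge almost surely to its mean along every left F{\o}lner sequence $(F_n)$ that is \emph{tempered}, meaning that $|\bigcup_{k<n}F_k^{-1}F_n|\leq C|F_n|$. Second,
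\begin{equation}\label{eq:maximal}
 \p(Mf>t)\leq C\,\E f/t.
\end{equation}

An $N$-invariant event of positive probability has probability at least $1/[\Gamma:N]$. Hence there are finitely many $N$-ergodic components, and $\Gamma$ permutes them transitively. We write $\Omega'$ for one of them and $\p'=\p(\,\cdot\mid\Omega')$.

For an event $E$, put $V_E=\{x\in\Gamma:x\cdot\omega\in E\}$. The next lemma is a variant of the good-environment lemma of \cite{CL}, in which $E$ may have arbitrarily small probability.

\begin{lemma}[Density]\label{lem:dense}
If $\p(E)>0$, then almost surely $\max_{u\in B_{Rn}}d_S(u,V_E)=o(n)$ for every $R$. If moreover $E\subseteq\Omega'$, then $\p'$-almost surely every $g\in G_\infty$ admits a sequence $u_n\rightsquigarrow g$ in $V_E\cap N$.
\end{lemma}

\begin{proof}
Fix rational $R,\delta>0$. Cover $B_{Rn}$ by balls $B(u_{n,i},\delta n)$, $1\leq i\leq K$, with $u_{n,i}\in B_{Rn}$ and $K$ independent of $n$. For fixed $i$, the sets $F_n=B_{\delta n}u_{n,i}$ form a left F{\o}lner sequence, since $|B_{r+1}|/|B_r|\to1$. This sequence is tempered, since $F_k^{-1}F_n\subseteq B_{2(R+\delta)n}$ for $k<n$. Thus the proportion of $V_E$ in $F_n$ tends to $\p(E)>0$. Eventually every point of $B_{Rn}$ is within $2\delta n$ of $V_E$, which proves the first claim. For the second, apply the first to $N$ acting on $\Omega'$, and use (C1).
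\end{proof}

Both $|c(x,z\cdot\omega)-c(xz,\omega)|$ and $|\ds_{z\cdot\omega}(e,x)-\ds_\omega(e,xz)|$ are at most $\ds_\omega(e,z)$. The limits in \eqref{U} and \eqref{L} are therefore invariant, hence deterministic. In particular, each condition holds as soon as it holds with positive probability.

\subsection{First-passage percolation models}

The Cayley graph has edges $\{x,sx\}$, $s\in S$. In FPP, each oriented edge has a finite weight $\tau_\omega(u,v)\geq0$, with $\tau_{z\cdot\omega}(u,v)=\tau_\omega(uz,vz)$. Weights on unoriented edges are the symmetric case. The cost $d_\omega(u,v)$ is the infimum of the total weight of finite paths from $u$ to $v$. The vertices of a path from $e$ to $x$ of weight at most $c(x)+1$ form a chain as in \eqref{I}. Hence \eqref{I} always holds for FPP.

\section{The Limiting Shape}\label{sec:shape}

We first show that \eqref{U} makes the rescaled costs precompact and determines every limit along horizontal lines. Conditions \eqref{L} and \eqref{I} then determine the limit everywhere. The transfer of estimates from a nearby typical vertex, and the parametrization of a chain by its cost, are taken from \cite{CL}.

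\subsection{Scaling limits and horizontal lines}

In this subsection we assume \eqref{U}. Let $E_L$ be the event that $\ds(e,x)\leq L\wl x$ for all $x$. Then $\p(E_L)\uparrow1$ as $L\to\infty$.

\begin{lemma}[Uniform control]\label{lem:control}
There is a constant $L$ such that, almost surely, for every $R$ and uniformly over $u,v\in B_{Rn}$,
\begin{equation}\label{eq:up}
 d_\omega(u,v)\leq L\,d_S(u,v)+o(n).
\end{equation}
If \eqref{L} also holds, there is a constant $b>0$ such that, in the same sense,
\begin{equation}\label{eq:down}
 d_\omega(u,v)\geq b\,d_S(u,v)-o(n).
\end{equation}
\end{lemma}

\begin{proof}
Fix $L$ with $\p(E_L)>0$. Every $w\in V_{E_L}$ satisfies $\ds(w,x)\leq L\,d_S(w,x)$ for all $x$. Lemma~\ref{lem:dense} provides such a $w$ within $o(n)$ of $u$, and the triangle inequality through $w$ gives \eqref{eq:up}.

Under \eqref{L}, choose $b>0$ and $K$ so that $E=\{c(x)\geq b\wl x-K\text{ for all }x\}$ has positive probability. Take $w\in V_E$ within $o(n)$ of $u$. Then $d_\omega(u,v)\geq d_\omega(w,v)-d_\omega(w,u)$, and the last term is $o(n)$ by \eqref{eq:up}.
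\end{proof}

Fix $\omega$ satisfying \eqref{eq:up}. A function $\rho$ on $G_\infty\times G_\infty$ is a \emph{scaling limit} of $d_\omega$ if, along some subsequence of scales,
\[
 \frac{d_\omega(u_n,v_n)}n\longrightarrow\rho(g,g')
 \qquad\text{whenever }u_n\rightsquigarrow g\text{ and }v_n\rightsquigarrow g'.
\]
By \eqref{eq:up}, uniformly on $B_{Rn}$,
\[
 |d_\omega(u,v)-d_\omega(u',v')|\leq L\bigl(d_S(u,u')+d_S(v,v')\bigr)+o(n).
\]
By (C1) and a diagonal argument on a countable dense set of pairs, every subsequence of scales has a further subsequence along which a scaling limit exists. Each scaling limit satisfies the triangle inequality and $0\leq\rho\leq Ld_\infty$, so it is continuous. Under \eqref{L} it also satisfies $\rho\geq bd_\infty$. Since $d_\infty$ is proper, the convergence in \eqref{S} holds exactly when every scaling limit equals $d_\phi$.

\begin{lemma}[Directional limit without moments]\label{lem:kingman}
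For every $y\in N$, the sequence $c(y^m)/m$ has a finite limit $\lambda_y$ almost surely.
\end{lemma}

\begin{proof}
We induce on a good event, as Garet and Marchand \cite{GM} do for chemical distance. Fix $L$ with $\p(E_L)>0$. For $\omega\in E_L$, let $r_1<r_2<\cdots$ be the return times to $E_L$ under $\omega\mapsto y\cdot\omega$. By Kac's lemma, $r_1$ is integrable on $E_L$. The sequence $c(y^{r_k})$ is subadditive over the induced map, and $c(y^{r_1})\leq L\wl y\,r_1$ is integrable.

By the theorems of Kingman and Birkhoff, $c(y^{r_k})/k$ and $r_k/k$ have finite limits almost surely on $E_L$, and the second limit is at least one. For $r_k\leq m<r_{k+1}$, we have $y^{r_k}\in V_{E_L}$, so
\[
 |c(y^m)-c(y^{r_k})|\leq\ds(y^{r_k},y^m)\leq L\wl y(r_{k+1}-r_k)=o(k).
\]
Thus $c(y^m)/m$ converges almost surely on $E_L$. Let $L\to\infty$.
\end{proof}

\begin{proposition}[Horizontal lines]\label{prop:lines}
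On each component $\Omega'$ there is a deterministic seminorm $\phi$ such that, $\p'$-almost surely, $\lambda_y=\phi(\alpha(y))$ for all $y\in N$, and every scaling limit satisfies
\begin{equation}\label{eq:lines}
 \rho(g,\exp(X)g)=\phi(X)\qquad(g\in G_\infty,\ X\in\hor).
\end{equation}
Moreover, $\rho\leq d_\phi$, and for every Lipschitz curve $\zeta$ and almost every $t$,
\begin{equation}\label{eq:speed}
 \rho(\zeta(t),\zeta(t+s))=s\,\phi(\dot\zeta(t))+o(s)\qquad(s\downarrow0).
\end{equation}
\end{proposition}

\begin{proof}
For $y\in N$ and positive rationals $a,\eps,K$, consider the event
\[
 E=\{\omega\in\Omega':|c(y^m,\omega)-am|\leq\eps m+K\text{ for all }m\geq0\}.
\]
There are countably many such events. We work where Lemma~\ref{lem:dense} holds for all those of positive probability. Given one of them and $g\in G_\infty$, take $u_n\rightsquigarrow g$ in $V_E\cap N$. By (C2), $y^{\lfloor tn\rfloor}u_n\rightsquigarrow\exp(t\alpha(y))g$. Since $d_\omega(u_n,y^mu_n)=c(y^m,u_n\cdot\omega)$, every scaling limit satisfies
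\[
 |\rho(g,\exp(t\alpha(y))g)-at|\leq\eps t\qquad(t\geq0).
\]
Let $\lambda$ belong to the essential range of $\lambda_y$ under $\p'$. If $|a-\lambda|<\eps/2$ and $K$ is large, then $\p(E)>0$. Letting $\eps\downarrow0$ gives $\rho(g,\exp(t\alpha(y))g)=t\lambda$. In particular, the essential range is a single point, so $\lambda_y$ is constant on $\Omega'$.

The vectors $t\alpha(y)$ are dense in $\hor$, and scaling limits are continuous. Hence \eqref{eq:lines} holds for a deterministic, continuous, positively homogeneous $\phi\geq0$. The triangle inequality and the product formula $\exp(X+X')=\lim_k(\exp(X/k)\exp(X'/k))^k$ show that $\phi$ is subadditive.

Equation \eqref{eq:speed} follows from \eqref{eq:lines}, (C3) and $\rho\leq Ld_\infty$. It shows that the Lipschitz function $t\mapsto\rho(\zeta(0),\zeta(t))$ has derivative at most $\phi(\dot\zeta(t))$ almost everywhere. Integrating gives $\rho\leq d_\phi$.
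\end{proof}

\subsection{Proof of the first theorem}

The following criterion for \eqref{H} does not assume \eqref{U}. We will use it twice.

\begin{lemma}[Reached sets]\label{lem:sets}
Condition \eqref{H} implies \eqref{L}. Conversely, assume \eqref{L}, and let $\phi$ be a norm on each component. Suppose that, almost surely, $\liminf c(x_n)/n\geq\Phi(g)$ whenever $x_n\rightsquigarrow g$, and that each $g$ admits $x_n\rightsquigarrow g$ with $c(x_n)/n\to\Phi(g)$. Then \eqref{H} holds.
\end{lemma}

\begin{proof}
By (C1) and homogeneity, $d_\infty(\ee,Q_1x)/\wl x\to1$. Hence \eqref{H} gives an $R$ such that $A(n)\subseteq B_{Rn}$ for all large $n$. It follows that $c(x)\to\infty$, and that $\wl x\leq R(c(x)+1)$ for all large $x$. This is \eqref{L}.

Conversely, \eqref{L} keeps the sets $Q_n(A(n))$ in a fixed compact set. By the first assumption, their limit points lie in $\{\Phi\leq1\}$. By the second, every $g$ with $\Phi(g)<1$ is a limit of points of these sets. Such $g$ are dense in the compact set $\{\Phi\leq1\}$ by homogeneity.
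\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{U}, \eqref{L} and \eqref{I}, and work on a component $\Omega'$. Since $\rho\geq bd_\infty$, the seminorm in Proposition~\ref{prop:lines} is a norm.

We first show that every scaling limit satisfies $\rho(\ee,g)=\Phi(g)$. Put $\ell=\rho(\ee,g)$; we already know that $\ell\leq\Phi(g)$. Take $x_n\rightsquigarrow g$ along the subsequence defining $\rho$. By \eqref{I}, there are chains $e=v_{n,0},\ldots,v_{n,k_n}=x_n$ with largest word jump $o(n)$ and total cost $\ell n+o(n)$. Let $\sigma_{n,j}$ be the cost of the first $j$ increments. Since $c(v_{n,j})\leq\sigma_{n,j}=O(n)$, condition \eqref{L} keeps the chains in a ball $B_{Rn}$. By \eqref{eq:up}, the largest cost of an increment is then $o(n)$.

For $0\leq t<1$, let $j_n(t)$ be the first index with $\sigma_{n,j}\geq t\sigma_{n,k_n}$, and put $j_n(1)=k_n$. Then $\sigma_{n,j_n(t)}=t\ell n+o(n)$. Pass to a subsequence on which $v_{n,j_n(t)}\rightsquigarrow\zeta(t)$ for every rational $t$. Subadditivity gives
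\[
 b\,d_\infty(\zeta(s),\zeta(t))\leq\rho(\zeta(s),\zeta(t))\leq\ell(t-s)\qquad(s<t).
\]
Thus $\zeta$ extends to a Lipschitz curve from $\ee$ to $g$ satisfying the same inequalities. By \eqref{eq:speed}, $\phi(\dot\zeta)\leq\ell$ almost everywhere. Hence $\Phi(g)\leq\ell$.

Compactness, applied at the scales $n=\wl x$, now gives $c(x)-\Phi(Q_1x)=o(\wl x)$ almost surely. For each rational $\eps>0$ we can therefore choose $K$ so that
\[
 E=\{\omega\in\Omega':|c(x,\omega)-\Phi(Q_1x)|\leq\eps\wl x+K\text{ for all }x\in N\}
\]
has positive probability. Given $g,g'$, take $u_n\rightsquigarrow g$ in $V_E\cap N$ and $v_n\rightsquigarrow g'$ in $N$. Then $d_\omega(u_n,v_n)=c(v_nu_n^{-1},u_n\cdot\omega)$ and $v_nu_n^{-1}\rightsquigarrow g'g^{-1}$. Consequently, every scaling limit satisfies
\[
 |\rho(g,g')-\Phi(g'g^{-1})|\leq\eps\,d_\infty(g,g').
\]
Hence $\rho=d_\phi$, which proves \eqref{S}.

Conversely, assume \eqref{S}. Applying it to $(e,x)$ and $(x,e)$ with $n=\wl x$ gives \eqref{U} and \eqref{L}. For \eqref{I}, fix $R,\eps>0$ and let $x\in B_{Rn}$. Choose a curve from $\ee$ to $Q_nx$ of $\phi$-length at most $\Phi(Q_nx)+\eps/2$. Cut it into $k$ pieces of equal $\phi$-length, where $k$ does not depend on $x$ or $n$ and each piece has $d_\infty$-diameter at most $\eps/2$. The cut points lie in a fixed compact set. By (C1), they are uniformly within $o(1)$ of points $Q_nv_j$ with $\wl{v_j}=O(n)$, $v_0=e$ and $v_k=x$. By \eqref{S}, this chain costs at most $c(x)+\eps n/2+o(n)$, and its jumps are at most $\eps n/2+o(n)$. This proves \eqref{I}.

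We turn to the remaining conclusions. Proposition~\ref{prop:lines} gives the formula for $\phi$, and Lemma~\ref{lem:sets} gives \eqref{H}. By \eqref{L}, a ball about $e$ for $\ds_\omega/n$ lies in a word ball of radius $O(n)$. There $Q_n$ has vanishing distortion by \eqref{S}. By (C1) and \eqref{S}, its image is asymptotically dense in every smaller ball of the limit. This gives the Gromov--Hausdorff convergence.

To compare components, fix $z\in\Gamma$. The bijection $x\mapsto xz$ preserves $d_S$. Along a subsequence it therefore induces an isometry $\Psi$ of $(G_\infty,d_\infty)$ onto itself, fixing $\ee$, such that $x_nz\rightsquigarrow\Psi(g)$ whenever $x_n\rightsquigarrow g$. Pass to the limit in $d_{z\cdot\omega}(u,v)=d_\omega(uz,vz)$. This shows that $\Psi$ carries the limit distance on $z\cdot\Omega'$ to that on $\Omega'$.

Finally, if $\Gamma$ is virtually abelian, then $G_\infty=\hor$ and $d_\phi(g,g')=\phi(g'-g)$. Under \eqref{U} alone, \eqref{eq:lines} then identifies every scaling limit with $d_\phi$. The implication from \eqref{S} to \eqref{U} did not use positivity of $\phi$.
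\end{proof}

\begin{remark}\label{rem:compare}
Coletti and de Lima also allow their lower bound and innerness to be imposed on $N$, component by component. That case follows by applying Theorem~\ref{thm:main} to $N$ and passing to $\Gamma$ with \eqref{eq:up}. When $N$ is abelian, their lower bound in expectation makes $\phi$ a norm, because the directional limits then also hold in $L^1$.

Our hypotheses imply no moment bound. Put $n_j=2^{j^2}$. Independently for each $j$ and each vertex, remove the ball of radius $n_j$ about that vertex with probability $\eps2^{-j}n_j^{-D}$. For small $\eps$, the remaining set has positive density. Let $h(x)$ be the word distance to it, and put $d_\omega(u,v)=d_S(u,v)+h(u)+h(v)$ for $u\ne v$. Lemma~\ref{lem:dense} gives \eqref{S} with limit $d_\infty$. However, $\p(h(e)\geq n_j/2)\geq C^{-1}\eps2^{-j}$, so for $x\ne e$ the cost $c(x)$ has no finite moment of positive order.
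\end{remark}

\subsection{Proof of the second theorem}

Put $f(\omega)=\max_{s\in S}\ds_\omega(e,s)$, so that $\ds(x,sx)\leq f(x)$. If every $c(s)$ belongs to $L^{p,1}$, then so does $f$. Define the truncated Riesz potential
\[
 I_rf(u)=\sum_{j\geq0,\ 2^j\leq r}2^j\av_{2^j}f(u).
\]
The next lemma combines the averaging proof of the Poincar\'e inequality on groups \cite{CSC} with the telescoping argument of metric Sobolev theory \cite{HK}.

\begin{lemma}\label{lem:riesz}
If $r=d_S(u,v)\geq1$, then $\ds(u,v)\leq C\bigl(I_{8r}f(u)+I_{8r}f(v)\bigr)$.
\end{lemma}

\begin{proof}
Let $t=2^j$. If $x\in B(u,t)$ and $y\in B(u,2t)$, then $y=zx$ with $z\in B_{3t}$. Fix a word geodesic $e=z_0,z_1,\ldots,z$. Then $\ds(x,zx)\leq\sum_{i<\wl z}f(z_ix)$. For each $i$, the map $x\mapsto z_ix$ is injective from $B(u,t)$ into $B(u,4t)$. Summing over $x$ and $z$ gives
\begin{equation}\label{eq:poincare}
 \frac1{|B_t||B_{2t}|}\sum_{x\in B(u,t)}\sum_{y\in B(u,2t)}\ds(x,y)
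 \leq\frac{3t|B_{3t}||B_{4t}|}{|B_t||B_{2t}|}\av_{4t}f(u)\leq Ct\av_{4t}f(u).
\end{equation}
Choose $J$ with $2^{J-1}<r\leq2^J$. Let $Z_j$ and $Z_j'$ be independent uniform points of $B(u,2^j)$ and $B(v,2^j)$. Apply the triangle inequality along $u,Z_0,\ldots,Z_J,Z_J',\ldots,Z_0',v$, and average over these points. The first and last steps cost at most $C\av_1f(u)$ and $C\av_1f(v)$. The other steps are bounded by \eqref{eq:poincare}; for the middle step, use $B(v,2^J)\subseteq B(u,2^{J+1})$. The largest radius that occurs is $2^{J+2}<8r$.
\end{proof}

Let $F_0=\Omega$ and $F_k=\{f>2^{k-1}\}$ for $k\geq1$. Then $f\leq\sum_k2^k\one_{F_k}$. Put $M_k=M\one_{F_k}$. The following estimate gives both moment thresholds: a point mass corresponds to $p=D$, and a measure spread along a path to $p=D-1$.

\begin{lemma}[Potential estimate]\label{lem:potential}
Let $1<p\leq D$ and $f\in L^{p,1}$. Then $\sum_k2^kM_k^{1/p}<\infty$ almost surely. Let $\mu$ be a probability measure on $B_{Rn}$ with $\mu(B(z,t))\leq K(t/n)^{D-p}$ for all $z$ and all $t\geq1$. Then, for $0<\eta\leq8$,
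\[
 \int I_{\eta n}f\,d\mu\leq C(R,K,p)\,n\sum_{k\geq0}2^k\min\{\eta,M_k^{1/p}\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:maximal},
\[
 \E M_k^{1/p}\leq\int_0^\infty\min\{1,C\p(F_k)t^{-p}\}\,dt\leq C\p(F_k)^{1/p}.
\]
Since $f\in L^{p,1}$, the series has finite expectation. For $1\leq t\leq8n$,
\[
 \int\av_t\one_{F_k}\,d\mu
 =\frac1{|B_t|}\sum_{z\in V_{F_k}\cap B_{(R+8)n}}\mu(B(z,t))
 \leq CM_k(n/t)^p.
\]
The left side is also at most one. Multiply by $t$ and sum over dyadic $t\leq\eta n$. The sum is at most $2\eta n$. Splitting it at $t=nM_k^{1/p}$ and using $p>1$ shows that it is also at most $CnM_k^{1/p}$. Now sum over $k$ with weights $2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Suppose that $f\in L^{D,1}$ and $D\geq2$. Apply Lemma~\ref{lem:potential} with $p=D$, $n=\wl x$ and $\eta=8$ to the point masses at $e$ and $x$. Lemma~\ref{lem:riesz} gives
\[
 \sup_{x\ne e}\frac{\ds(e,x)}{\wl x}\leq C\sum_k2^kM_k^{1/D}<\infty.
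\]
If $D=1$, a word geodesic gives $\ds(e,x)\leq\sum_{z\in B_{\wl x}}f(z)\leq C\wl x\,Mf$, and $Mf<\infty$ almost surely.

Now assume \eqref{eq:tail}. Since $d_\omega(x,e)$ has the law of $c(x^{-1})$,
\[
 \sum_{x\ne e}\p\bigl(\ds(e,x)\geq(\beta+1)\wl x\bigr)\leq C\sum_{k\geq0}2^{kD}\psi(2^k)<\infty.
\]
The Borel--Cantelli lemma gives \eqref{U}.
\end{proof}

\subsection{First-passage percolation on groups of polynomial growth}

When \eqref{U} fails, some vertices are very expensive to reach. We move the endpoints to a set of good vertices, in the manner of \cite{CD,Kesten,CT,CL}. The main point is to prove that the resulting cocycle is still inner.

Fix an event $E$ with $\p(E)>0$, and put $V=V_E$. Enumerate $\Gamma$ by nondecreasing word length. Let $\pi(x)=zx$, where $z$ is the first element with $zx\in V$. The map $\pi$ is equivariant and fixes $V$. By Lemma~\ref{lem:dense}, it moves the points of $B_{Rn}$ by $o(n)$.

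\begin{proposition}\label{prop:project}
Consider stationary ergodic FPP. Suppose that, almost surely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $e\in V$, then $\sup_{v\in V\setminus\{e\}}\ds(e,v)/\wl v<\infty$;
\item for all $R,\delta,\eps>0$ and all large $n$, every path in $B_{Rn}$ of word diameter at least $\delta n$ contains a vertex $u$ with $\ds(u,\pi u)\leq\eps n$.
\end{enumerate}
If \eqref{L} holds, then so do \eqref{H}, \eqref{eq:lower} and \eqref{eq:prob}, with the same norm.
\end{proposition}

\begin{proof}
The function $\td(u,v)=d_\omega(\pi u,\pi v)$ defines a subadditive cocycle. On $E$ we have $\pi e=e$ and $\wl{\pi x}\leq2\wl x$. By (a), $\td$ satisfies \eqref{U} with positive probability, hence almost surely. It satisfies \eqref{L}, because $\td(e,x)\geq c(\pi x)-c(\pi e)$ and $\wl{\pi x}\sim\wl x$. Let $L$ and $b$ be its constants from Lemma~\ref{lem:control}.

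We verify \eqref{I} for $\td$. Fix $R,\delta>0$ and $0<\eps\leq b\delta/8$. Call $u$ \emph{accessible} if $\ds(u,\pi u)\leq\eps n$. For accessible $u$ and $v$,
\begin{equation}\label{eq:access}
 \td(u,v)\leq d_\omega(u,v)+2\eps n.
\end{equation}
Let $x\in B_{Rn}$, and choose a path $\gamma$ from $\pi e$ to $\pi x$ of weight at most $\td(e,x)+1$. For large $n$, this weight is at most $(LR+1)n$. By \eqref{L} for $c$, the path lies in a ball $B_{R'n}$, with $R'$ independent of $x$ and $n$.

Put $u_0=\pi e$, and select further vertices in order along $\gamma$. If the part of $\gamma$ after $u_i$ stays in $B(u_i,3\delta n)$, set $u_{i+1}=\pi x$ and stop. Otherwise this part contains a subpath of diameter at least $\delta n$ in $B(u_i,3\delta n)\setminus B(u_i,\delta n)$. Use (b) to choose an accessible vertex $u_{i+1}$ on that subpath. This produces accessible vertices $u_0,\ldots,u_k=\pi x$.

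By \eqref{eq:access} and \eqref{eq:down} for $\td$, each piece of $\gamma$ between consecutive selected vertices, except perhaps the last, weighs at least $b\delta n-2\eps n-o(n)\geq b\delta n/2$. Hence $k\leq k_0:=1+2(LR+1)/(b\delta)$. The chain $e,u_0,\ldots,u_k,x$ has word jumps at most $3\delta n$ for large $n$. Its first and last increments have $\td$-cost zero, so its total $\td$-cost is at most
\[
 \td(e,x)+1+2k_0\eps n.
\]
Since $k_0$ does not depend on $\eps$, this proves \eqref{I}. Theorem~\ref{thm:main} now gives \eqref{S} for $\td$, with a norm $\phi$ on each component.

Next let $u,v\in B_{Rn}$ with $d_S(u,v)>5\delta n$. Apply (b) to an initial and a final segment of any path from $u$ to $v$. The path visits an accessible vertex $u'$ within $2\delta n$ of $u$, and later an accessible vertex $v'$ within $2\delta n$ of $v$. By \eqref{eq:access}, its weight is at least
\[
 \td(u',v')-2\eps n\geq n\,d_\phi(Q_nu,Q_nv)-C\delta n-2\eps n-o(n).
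\]
If $d_S(u,v)\leq5\delta n$, the same lower bound follows from nonnegativity. Letting $\eps,\delta\downarrow0$ proves \eqref{eq:lower}.

Finally,
\[
 |c(x)-\td(e,x)|\leq\ds(e,\pi e)+\ds(x,\pi x).
\]
The two terms on the right have the same law, which gives \eqref{eq:prob}. The second term vanishes for $x\in V$, and each $g$ admits a sequence $x_n\rightsquigarrow g$ in $V$. For that sequence, $c(x_n)/n\to\Phi(g)$. Lemma~\ref{lem:sets} gives \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reached}]
By Lemma~\ref{lem:sets}, it suffices to check the hypotheses of Proposition~\ref{prop:project}. Take $E=\{Mf\leq K\}$, with $K$ so large that $\p(E)>0$. For $v\in V$ we have $I_rf(v)\leq2Kr$. Thus (a) follows from Lemma~\ref{lem:riesz}.

Let $\gamma\subseteq B_{Rn}$ be a path of diameter at least $\delta n$. It contains vertices $u_0,\ldots,u_m$ with $m=\lfloor\delta n\rfloor$ and $d_S(u_0,u_i)=i$. Their uniform measure $\mu$ satisfies
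\[
 \mu(B(z,t))\leq\frac{2t+1}{m+1}\leq\frac{3t}{\delta n}\qquad(t\geq1).
\]
Apply Lemma~\ref{lem:potential} with $p=D-1>1$. Some $u\in\gamma$ satisfies
\[
 I_{\eta n}f(u)\leq C(R,\delta)\,n\sum_k2^k\min\{\eta,M_k^{1/(D-1)}\}.
\]
The series does not depend on $\gamma$ or $n$, and it tends to zero with $\eta$ by dominated convergence. Since $r=d_S(u,\pi u)=o(n)$ uniformly, Lemma~\ref{lem:riesz} gives, for large $n$,
\[
 \ds(u,\pi u)\leq C\bigl(I_{\eta n}f(u)+16Kr\bigr).
\]
Choosing $\eta$ small proves (b).
\end{proof}

The exponent $D-1$ has an analytic counterpart. Functions on $\mathbb R^d$ with gradient in $L^{d-1,1}$ have Lebesgue points outside a set of zero length \cite{MSZ}, and such a set cannot contain a nonconstant curve.

\begin{remark}
If $\Gamma$ is virtually abelian, then $\td$ satisfies \eqref{S} with a seminorm $\phi$ even without \eqref{L}. The proofs of \eqref{eq:lower} and \eqref{eq:prob} are unchanged, and \eqref{eq:prob} identifies $\phi$ with the usual time constant. If $\phi$ is a norm, \eqref{eq:lower} implies \eqref{L}. In this case \eqref{L} in Theorem~\ref{thm:reached} can be replaced by positivity of the time constant in every direction.
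\end{remark}

\section{Application to independent edge weights}\label{sec:iid}

In this section $D\geq2$, the weights are i.i.d., and $\Delta=|S|$. The action of $N$ is mixing, so there is one component. The group is finitely presented and one-ended. We use the following facts about its Cayley graph and Bernoulli bond percolation on it.
\begin{enumerate}[label=(P\arabic*)]
\item For $p<p_c$, the probability $\p_p(e\leftrightarrow x)$ decays exponentially in $\wl x$ \cite{AV,DCT}.
\item For $p>p_c$, the infinite cluster is unique \cite{BK}. Moreover, there is a $K$ such that the probability that $e$ and $x$ are connected, but by no open path shorter than $K\wl x$, decays exponentially in $\wl x$ \cite[Theorem~1]{GP}.
\item At most $C^k$ minimal edge cutsets of size $k$ separate a given vertex from infinity \cite{BB,Timar}. In particular, $p_c<1$.
\item The edge boundary of a finite set satisfies $|\partial W|\geq C^{-1}|W|^{1/2}$ \cite{CSC}.
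\end{enumerate}

\begin{lemma}\label{lem:iid.good}
Hypotheses \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:project} hold for a suitable event $E$.
\end{lemma}

\begin{proof}
Call an edge open if $\tau\leq t$. Choose $t$ so that $p=\p(\tau\leq t)$ exceeds $p_c$ and $C(1-p)\leq1/2$, with $C$ as in (P3). Let $E$ be the event that $e$ belongs to the infinite cluster. Then $V$ is that cluster, and (a) follows from (P2) and Borel--Cantelli.

Suppose that a path in $B_{Rn}$ of diameter at least $\delta n$ avoids $V$. Take the union of the open clusters of its vertices, and add the finite components of the complement. We obtain a finite connected set with at least $\delta n$ vertices. Its boundary consists of closed edges and is a minimal cutset separating a vertex of $B_{Rn}$ from infinity. By (P3) and (P4), this has probability at most $|B_{Rn}|\sum_{k\geq\sqrt{\delta n}/C}2^{-k}$, which is summable in $n$. Eventually every such path meets $V$, and (b) follows.
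\end{proof}

The next two lemmas adapt the arguments of Kesten \cite{Kesten} and of Cox and Durrett \cite{CD}. For the first, compare also \cite{Gorski}.

\begin{lemma}\label{lem:iid.lower}
Condition \eqref{L} holds if and only if $\p(\tau=0)<p_c$.
\end{lemma}

\begin{proof}
Suppose that $\p(\tau=0)<p_c$. Choose $t>0$ with $\p(\tau\leq t)<p_c$, and call the edges of weight at most $t$ open. By (P1), $\chi=\sum_x\exp(\lambda\wl x)\p(e\leftrightarrow x)$ is finite for some $\lambda>0$.

Consider a self-avoiding path from $e$ to word distance $n$ with exactly $j$ closed edges. It contains $j+1$ edge-disjoint open segments, whose word displacements sum to at least $n-j$. By the BK inequality, such a path exists with probability at most
\[
 \Delta^j\chi^{j+1}\exp(-\lambda(n-j)).
\]
For small $a>0$, the sum over $j\leq an$ is exponentially small in $n$. Thus $c(x)\geq ta\wl x$ for all large $x$.

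Conversely, assume \eqref{L}, and put $p_0=\p(\tau=0)$. Let $a_n(p)$ be the $\p_p$-probability of an open path from $B_n$ to $\Gamma\setminus B_{3n}$. Lemma~\ref{lem:iid.good} and Proposition~\ref{prop:project} give \eqref{eq:lower}, and hence $a_n(p_0)\to0$. In particular, $p_0<1$.

We finish with a standard renormalization, as in \cite{Gouere}. Cover the spheres of radii $10n$ and $20n$ by boundedly many balls of radius $n$ centered on them. A path counted by $a_{10n}$ visits a ball from each cover, and leaves both concentric balls of radius $3n$. These two crossings depend on disjoint sets of edges. Therefore $a_{10n}(p)\leq Ca_n(p)^2$, with $C$ independent of $n$ and $p$. Choose $n$ with $Ca_n(p_0)<1$. Since $a_n$ is a polynomial, the same inequality holds for some $p>p_0$. Then $a_{10^kn}(p)\to0$, so $p_0<p\leq p_c$.
\end{proof}

\begin{lemma}\label{lem:iid.upper}
Condition \eqref{U} holds if and only if $\E Y^D<\infty$.
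\end{lemma}

\begin{proof}
For $x\ne e$, the cost $c(x)$ is at least the least weight $Y(x)$ at $x$. If $\E Y^D=\infty$, then $\sum_x\p(Y(x)>K\wl x)=\infty$ for every $K$. Partition $\Gamma$ into finitely many sets, none of which contains two neighbors. The series diverges on one of them, and there the variables $Y(x)$ are independent. By the second Borel--Cantelli lemma, \eqref{U} fails.

For the converse, we first show that $|\partial W|\geq\Delta$ for every finite nonempty $W$, following Mader \cite{Mader}. Choose $W$ to minimize $|\partial W|$ and, subject to this, $|W|$. If $W$ meets a translate $Wz$, then
\[
 |\partial(W\cap Wz)|\leq|\partial W|+|\partial(Wz)|-|\partial(W\cup Wz)|\leq|\partial W|,
\]
so $W=Wz$. Hence all vertices of $W$ meet the same number of boundary edges. This number is at least $\max\{1,\Delta-|W|+1\}$, which gives $|\partial W|\geq\Delta$.

Since the graph is one-ended, a finite edge set separating two vertices leaves one of them in a finite component. By Menger's theorem, $e$ is therefore joined to each $s\in S$ by $\Delta$ edge-disjoint paths. Fix these paths, and let $\ell$ bound their lengths. Let $h$ be the maximum over $s$ of the least weight of the $\Delta$ paths to $s$. Then $f\leq h$, and
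\[
 \p(h>\ell t)\leq\Delta\bigl(\ell\,\p(\tau>t)\bigr)^\Delta=\Delta\ell^\Delta\,\p(Y>t).
\]
Assume that $\E Y^D<\infty$. Then $h\in L^D\subseteq L^2$. By Borel--Cantelli, $h(z)\leq\wl z$ for all but finitely many $z$. Thus $h\leq9n$ on $B_{9n}$ for all large $n$.

For $u\in B_n$, write $I_{8n}h(u)=\sum_{z\in B_{9n}}\kappa_zh(z)$. The deterministic coefficients satisfy
\[
 \sum_z\kappa_z\leq16n,\qquad0\leq\kappa_z\leq C_0:=\sum_{j\geq0}\frac{2^j}{|B_{2^j}|}<\infty.
\]
Put $X_z=\kappa_z\min\{h(z),9n\}$ and $\lambda=(\log n)/(18C_0n)$. Since $\lambda X_z\leq\frac12\log n$,
\[
 \E\exp(\lambda X_z)\leq\exp\bigl(\lambda\E X_z+\lambda^2\sqrt n\,\E X_z^2\bigr).
\]
Also $\sum_z\E X_z\leq16n\E h$ and $\lambda^2\sqrt n\sum_z\E X_z^2\leq C$. Partition $\Gamma$ into finitely many classes in which distinct points are more than $2\ell$ apart. The $X_z$ are independent within each class $\mathcal C$. With $q=18C_0(D+1)$, the exponential Markov inequality gives
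\[
 \p\Bigl(\sum_{z\in\mathcal C}X_z>(16\E h+q)n\Bigr)\leq Cn^{-D-1}.
\]
Apply this with $n=\wl x$ and $u\in\{e,x\}$. The bounds are summable over $x$. Hence $I_{8n}h(e)+I_{8n}h(x)\leq Cn$ for all but finitely many $x$, and Lemma~\ref{lem:riesz} gives \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
By Lemmas~\ref{lem:sets} and~\ref{lem:iid.good} and Proposition~\ref{prop:project}, \eqref{H} is equivalent to \eqref{L}. By Theorem~\ref{thm:main}, \eqref{S} is equivalent to \eqref{U} and \eqref{L} together. Apply Lemmas~\ref{lem:iid.lower} and~\ref{lem:iid.upper}.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:examples}

We modify the weights at widely separated scales, using expensive walls and cheap roads. Stationary systems of roads were used by H\"aggstr\"om and Meester \cite{HM}. Central shortcuts at many scales were used by Le Donne, Li and Rajala \cite{LLR} to construct metrics on the Heisenberg group. Part (a) of Theorem~\ref{thm:sharp} is an FPP version, on $\Gamma$, of the optimality results in \cite{BDD,BD}.

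\subsection{Centers and roads}\label{sec:roads}

We choose integers $n_j\geq2^jn_{j-1}$ inductively, with $n_0=1$ and each $n_j$ as large as needed. Independently for each $j\geq1$ and each vertex, place a mark of type $j$ with probability $n_j^{-D}$. A \emph{center} of type $j$ is a marked vertex with no other mark of that type within distance $10n_j$. Volume growth gives the following bounds, uniformly in $j$.
\begin{enumerate}[label=(M\arabic*)]
\item A vertex is a center of type $j$ with probability between $C^{-1}n_j^{-D}$ and $n_j^{-D}$. Hence a set of diameter at most $10n_j$ with at least $\delta n_j^D$ vertices contains a center with probability at least $\delta/C$.
\item The event $O_j$ that $B_{20n_j}$ contains no mark of type $j$ has probability at least $1/C$.
\end{enumerate}
The weights will be equivariant functions of the marks. The action is therefore mixing, and there is one $N$-ergodic component.

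We define weights $\tau_j$ using the marks of types at most $j$, and write $T_j$ for their passage metric. Each edge will be changed only finitely often, almost surely, and we put $\tau=\lim_j\tau_j$.

In two of the examples we fix a path $P_j\subseteq B_{n_j}$. Its translates $P_jw$ by the centers of type $j$ are the \emph{roads} of type $j$. Distinct roads of this type are more than $8n_j$ apart, and $\tau_j\geq\tau_{j-1}$ off their edges. We prove by induction that, in every configuration,
\begin{equation}\label{eq:induct}
 T_j(u,v)\geq\lambda_jd_S(u,v)-H_j\qquad(u,v\in\Gamma),
\end{equation}
with deterministic constants and $H_0=0$. We always take $n_j\geq2^{j+7}H_{j-1}$.

The induction uses the following decomposition of a path from $u$ to $v$. Follow the path until it first meets a road of type $j$, skip to its last visit to that road, and repeat. This leaves subpaths $\gamma_0,\ldots,\gamma_m$, containing no edge of a road of type $j$, separated by $m$ \emph{skips} on distinct roads. Let $\Lambda$ be the sum of the word distances between the endpoints of the $\gamma_i$. Separation of the roads gives
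\begin{equation}\label{eq:count}
 m\leq1+\frac\Lambda{8n_j}.
\end{equation}
If \eqref{eq:induct} holds for $j-1$, the total $\tau_{j-1}$-weight of the $\gamma_i$ is at least
\begin{equation}\label{eq:free}
 \lambda_{j-1}\Lambda-(m+1)H_{j-1}\geq(\lambda_{j-1}-2^{-j-4})\Lambda-2H_{j-1}.
\end{equation}

\subsection{The two moment thresholds}

Let $p=D$ for part (a), and $p=D-1\geq2$ for part (b). Put
\[
 a_k=\min\{\p(\xi>2^k),2^{-kp}\}.
\]
This sequence is positive and nonincreasing, and it tends to zero. Since $\xi\notin L^{p,1}$, we have $\sum_k2^ka_k^{1/p}=\infty$. Let $\theta\in(0,1)$ be a small constant, fixed below. Choose successive disjoint integer intervals $K_j=[k_j,k_j']$ such that
\[
 k_j\geq j+4,\qquad a_{k_{j+1}}\leq\tfrac12a_{k_j'},\qquad
 \theta\sum_{k\in K_j}2^ka_k^{1/p}\geq8j.
\]
For $k\in K_j$, put $r_k=\lfloor\theta n_ja_k^{1/p}\rfloor$, taking $n_j$ so large that $r_k\geq1$. Put $\ell_j=r_{k_j}$. Then
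\begin{equation}\label{eq:wall}
 \ell_j\leq2^{-j-4}n_j,\qquad\sum_{k\in K_j}2^{k-1}r_k\geq2jn_j.
\end{equation}

Fix a bi-infinite word geodesic $(x_i)_{i\in\Z}$ with $x_0=e$. The \emph{core} $\Sigma_j$ is $\{e\}$ in part (a), and $\{x_i:\ell_j<i\leq n_j\}$ in part (b). For $1\leq r\leq n_j$, its $r$-neighborhood has at most $Cn_j^{D-p}r^p$ vertices.

For a center $w$ of type $j$, the \emph{wall} consists of the edges with both endpoints within $\ell_j$ of $\Sigma_jw$. Such an edge has wall weight $2^k$, where $k\in K_j$ is maximal such that both endpoints are within $r_k$ of $\Sigma_jw$. Distinct walls of one type are disjoint.

Start with $\tau_0=2$. Let $\tau_j$ equal the wall weight on walls of type $j$, and $\tau_{j-1}$ elsewhere. In part (b) only, take $P_j=(x_0,\ldots,x_{n_j})$ and then reset $\tau_j=1$ on the roads of type $j$. Each road is thus a tunnel whose only cheap entrance is near its initial vertex.

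For a fixed edge, let $W$ be the supremum of $2$ and all its wall weights. By (M1), for $k\geq2$,
\[
 \p(W\geq2^k)\leq\sum_{j:\,k_j'\geq k}C\theta^pa_{\max\{k,k_j\}}\leq2C\theta^pa_k\leq a_k,
\]
provided $\theta$ is small in terms of $(\Gamma,S)$. Hence each edge lies in finitely many walls. In part (b) it also lies on finitely many roads, since $\sum_jn_j^{1-D}<\infty$. We have $1\leq\tau\leq W$, so $\p(\tau>t)\leq\p(\xi>t)$ for $t\geq2$. In part (b), we also have $\E W<\infty$.

Consider a path that starts in a core of type $j$, has at least $\ell_j$ steps, and uses no edge of a road of type $j$. Since $\tau_{j-1}\leq2^{k_j-1}$, its $t$-th edge satisfies
\[
 \tau_j-\tau_{j-1}\geq\sum_{k\in K_j:\,r_k\geq t}2^{k-1}\qquad(1\leq t\leq\ell_j).
\]
Summing over $t$ and using \eqref{eq:wall}, we obtain
\begin{equation}\label{eq:toll}
 \sum_{\text{first $\ell_j$ edges}}(\tau_j-\tau_{j-1})\geq2jn_j.
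\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
By (M1) and independence of the types, almost surely there are infinitely many $j$ with a center $w$ of type $j$ in $B_{2n_j}\setminus B_{n_j}$. There are no roads in this case, so $\tau\geq\tau_j$. By symmetry and \eqref{eq:toll}, $c(w)\geq2jn_j\geq j\wl w$. Thus \eqref{U} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We first prove \eqref{eq:induct} with $\lambda_0=2$ and $7/4\leq\lambda_j\leq2$. Decompose a path as in Section~\ref{sec:roads}. Every skip has word displacement at most $n_j$, and at most $\ell_j$ if neither endpoint is in the core. Let $q$ count the skips, other than the first and last, with an endpoint in the core.

For each of these $q$ skips, an adjacent subpath $\gamma_i$ joins that core to another road. It therefore pays the excess \eqref{eq:toll} in the corresponding wall. These walls are disjoint. By \eqref{eq:free}, the $\tau_j$-weight of the path is at least
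\[
 (\lambda_{j-1}-2^{-j-4})\Lambda-2H_{j-1}+2qn_j
 \geq(\lambda_{j-1}-2^{-j-4})(\Lambda+qn_j)-2H_{j-1}.
\]
On the other hand, \eqref{eq:count} and \eqref{eq:wall} give
\[
 d_S(u,v)\leq\Lambda+m\ell_j+(q+2)n_j\leq(1+2^{-j-4})(\Lambda+qn_j)+3n_j.
\]
Thus \eqref{eq:induct} holds with $\lambda_j=\lambda_{j-1}-3\cdot2^{-j-4}$ and $H_j=2H_{j-1}+6n_j$.

Let $G_j$ be the event that no wall or road of type greater than $j$ meets $B_{3n_j}$. It is independent of the marks of types at most $j$. For large $j$,
\[
 \p(G_j^c)\leq C\sum_{i>j}\Bigl(\frac{\ell_i+3n_j}{n_i}\Bigr)^{D-1}\leq\frac12.
\]
Put $t_j=\lfloor1.1n_j\rfloor$. On $O_j\cap G_j$, we have $\tau=\tau_{j-1}$ in $B_{n_j}$. By \eqref{eq:induct}, leaving $B_{0.8n_j}$ then costs at least $1.4n_j-H_{j-1}>t_j$. Hence $A(t_j)\subseteq B_{0.8n_j}$ with probability bounded below.

For the opposite estimate, fix $0<\delta<1/30$ with $6\delta\,\E W\leq1/20$, and put $r=\lfloor\delta n_j\rfloor$. By (M1), with probability bounded below there is a center $w$ of type $j$ with $x_{-2r}w\in B_r$. Then $\wl w\leq3r$. Travel from $e$ to $x_{-2r}w$ along a word geodesic, and then along $(x_iw)_{-2r\leq i\leq0}$ to $w$. This route has at most $3r$ edges. It stays more than $\ell_j$ away from $\Sigma_jw$ and meets no other wall of type $j$. Thus $\tau_j\leq\tau_{j-1}$ on it.

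The route depends only on the marks of type $j$. By Markov's inequality, its $\tau_{j-1}$-weight is at most $n_j/20$ with conditional probability at least $1/2$. Continue along the road to $x_{n_j}w$. On $G_j$, this vertex is reached by time $1.05n_j\leq t_j$, and its word length is at least $0.9n_j$.

Consequently, $\max_{x\in A(t_j)}\wl x/t_j$ does not converge in probability to a constant. By (C1), condition \eqref{H} would force such convergence.
\end{proof}

\subsection{Shortcuts in a central direction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
The group $N$ has nilpotency class $\nu\geq2$, and $D>\nu$ by the Bass--Guivarc'h formula. Choose $z\ne e$ in the last nontrivial term of its lower central series. Then $z$ is central in $N$, and $\wl{z^k}\asymp|k|^{1/\nu}$ \cite{Guiv}. Its conjugates in $\Gamma$ are finitely many, commute with one another, and satisfy the same estimate.

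Let $\sigma$ be a word geodesic from $e$ to $z$. Let $P_j$ be the concatenation of $\sigma,\sigma z,\ldots,\sigma z^{\ell_j-1}$, where $\ell_j$ is now the largest integer for which this path stays in $B_{n_j}$. Its endpoint $y_j=z^{\ell_j}$ satisfies
\[
 n_j-\wl z\leq\wl{y_j}\leq n_j,\qquad\ell_j\leq Cn_j^{D-1}.
\]
Put $\tau_0=1$. Let $\tau_j=n_j^{-D}$ on the roads of type $j$, and $\tau_j=\tau_{j-1}$ elsewhere. For large $n_j$, each road has total weight at most one.

A road of type $i$ meets $B_n$ with probability at most $Cn^D/n_i$. Hence each edge lies on finitely many roads, and $0<\tau\leq1$. Let $G_j$ now be the event that no road of type greater than $j$ meets $B_{8n_j}$. It is independent of the marks of types at most $j$. If the scales grow fast enough, then $\p(G_j)\geq1/2$ for every $j$.

We prove \eqref{eq:induct} with $\lambda_0=1$ and $\lambda_j\geq7/8$. In the decomposition of a path from $u$ to $v$, each skip has displacement $a'z^ka^{-1}$, with $a,a'\in\sigma$ and $|k|\leq\ell_j$. Write $vu^{-1}$ as the product of all the displacements, and move the powers of $z$ to the right. They become powers of conjugates of $z$, with total absolute exponent at most $m\ell_j$. Since these conjugates commute and $\nu\geq2$, their product has word length at most $C\sqrt{m\ell_j}\leq m+C^2\ell_j$. Therefore
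\[
 d_S(u,v)\leq\Lambda+(2\wl z+1)m+C^2\ell_j.
\]
For large $n_j$, this inequality, \eqref{eq:count} and \eqref{eq:free} give \eqref{eq:induct} with $\lambda_j=\lambda_{j-1}-2^{-j-3}$ and a finite $H_j$.

We also need a bound with a smaller additive error. Each skip has displacement at most $2n_j$, so \eqref{eq:count} gives $d_S(u,v)\leq\frac54\Lambda+2n_j$. By \eqref{eq:free},
\begin{equation}\label{eq:crude}
 T_j(u,v)\geq\tfrac12d_S(u,v)-2n_j.
\end{equation}
Suppose that $8n_j\leq\wl x<8n_{j+1}$. On $O_{j+1}\cap G_{j+1}$, we have $\tau=\tau_j$ in $B_{\wl x}$. Applying \eqref{eq:crude} up to the first visit to the sphere of radius $\wl x$ gives $c(x)\geq\wl x/4$. This event has probability bounded below. The finitely many remaining $x\ne e$ have $\E c(x)>0$, because the weights are positive. Thus $\inf_{x\ne e}\E c(x)/\wl x>0$.

It remains to show that $c(y_j)$ is not concentrated. On $O_j\cap G_j$, the bound \eqref{eq:induct} gives, for large $j$,
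\[
 c(y_j)\geq\tfrac78\wl{y_j}-H_{j-1}\geq\tfrac34\wl{y_j}.
\]
On the other hand, by (M1), the set $N\cap B_{n_j/10}$ contains a center $w$ of type $j$ with probability bounded below. Travel from $e$ to $w$, along the road to $y_jw$, and then to $y_j$. Since $y_j$ commutes with $w$, the last leg has word length $\wl w$. Hence, for large $j$,
\[
 c(y_j)\leq2\wl w+1\leq\tfrac14\wl{y_j}.
\]
Both events have probability bounded below. No deterministic value can therefore approximate $c(y_j)$ to within $o(\wl{y_j})$ in probability.
\end{proof}

\end{document}
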